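\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,tikz}

\newtheorem{thm}[equation]{Theorem}
\numberwithin{equation}{section}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{defin}[equation]{Definition}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{fig}[equation]{Figure}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GC}{\operatorname{GC}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\fm}{\mathfrak m}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\p}{\partial}
\newcommand{\parthead}[1]{\medskip\noindent\textbf{\underline{#1}}\par\nopagebreak\medskip}

\begin{document}

\title{The geodesic complexity of $n$-dimensional Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

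\begin{abstract}
A metric space $X$ has geodesic complexity at most $k$ if shortest paths can be chosen continuously on each of $k+1$ locally compact sets which partition $X\times X$. Recio-Mitter raised the question of whether this number, like topological complexity, is bounded by $\dim(X\times X)$. We prove that every closed manifold of dimension $n\ge2$ has a smooth Riemannian metric of infinite geodesic complexity. We also prove that the bound $2n$ holds for all real-analytic metrics and for an open dense set of smooth metrics, and that it is attained on every such manifold.
\end{abstract}

\maketitle

\section{Introduction}

A robot which always travels along shortest paths usually cannot select them by a single continuous rule. Geodesic complexity, introduced by Recio-Mitter \cite{RM}, counts how many rules are needed. It is the metric counterpart of Farber's topological complexity \cite{F}, in which all paths are allowed.

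Let $M$ be a closed connected manifold with a Riemannian metric $g$. A {\it minimal geodesic} is a shortest path $[0,1]\to M$ of constant speed. A {\it rule} on a set $E\subset M\times M$ assigns to each $(p,q)\in E$ a minimal geodesic from $p$ to $q$, continuously in the uniform topology.

\begin{defin}[\cite{RM}]\label{gcdef}
The {\em geodesic complexity} $\GC(M,g)$ is the least $k$ such that $M\times M$ can be partitioned into locally compact sets $E_0,\ldots,E_k$, each of which admits a rule. It is $\infty$ if no such $k$ exists.
\end{defin}

The basic upper bound for topological complexity is $\TC(M)\le2n$, where $n=\dim M$ \cite{F}. The first of the open problems in \cite[\S8]{RM} is whether the corresponding inequality $\GC(X)\le\dim(X\times X)$ holds for geodesic complexity. No metric space violating it was known there.

The computations made so far are consistent with this inequality. Davis and Recio-Mitter \cite{DRM} showed that the flat $n$-dimensional Klein bottle has geodesic complexity $2n$. The value is $4$ for the surface of the cube, by Davis \cite{D}, and for that of the octahedron, by Frick and Rajbhandari \cite{FR}. The difference $\GC-\TC$ was shown to be unbounded in \cite{RM}, but by letting the dimension grow. Mescher and Stegemeyer \cite{MS1,MS2} gave upper bounds for homogeneous manifolds, and for manifolds whose cut loci decompose suitably. To our knowledge it has remained open whether $\GC(M,g)$ is always finite, even for surfaces.

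We settle the problem. Let $\cM$ be the space of smooth metrics on $M$, with the $C^\infty$ topology.

\begin{thm}\label{mainthm}
Let $M$ be a closed connected manifold of dimension $n\ge2$.
\begin{itemize}
\item[a.] There is a smooth metric $g$ on $M$ with $\GC(M,g)=\infty$. If $M=S^n$, then $g$ can be taken arbitrarily close in $\cM$ to the round metric.
\item[b.] $\GC(M,g)\le2n$ for every real-analytic metric $g$, and for every $g$ in an open dense subset of $\cM$.
\item[c.] $\GC(M,g)=2n$ for every $g$ in a nonempty open subset of $\cM$.
\end{itemize}
\end{thm}

Our lower bounds hold even for covers of $M\times M$ by arbitrary subsets. For analytic metrics the sets in the upper bound are ENRs, as required in \cite{DRM}. For the open dense set we prove only that they are locally compact.

We can also say how much regularity the inequality needs. Let $1=N_0\le N_1\le\cdots$ be a log-convex sequence with $\sup_k(N_{k+1}/N_k)^{1/k}<\infty$. Its {\it Denjoy--Carleman class} consists of the smooth functions which locally, in analytic charts, satisfy bounds $|\p^\alpha f|\le C\rho^{|\alpha|}|\alpha|!\,N_{|\alpha|}$. The class is {\it quasianalytic} if $\sum N_{k-1}/(kN_k)=\infty$. Taking $N_k=1$ gives the analytic functions. Taking $N_k=(k!)^\delta$ with $\delta>0$ gives the Gevrey classes, which are not quasianalytic.

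\begin{thm}\label{DCthm}
Let $M$ be as above, and let $\cC$ be a Denjoy--Carleman class. If $\cC$ is quasianalytic, then $\GC(M,g)\le2n$ for every metric of class $\cC$. If it is not, then $\GC(M,g)=\infty$ for some metric of class $\cC$.
\end{thm}

Negative curvature makes the geodesic complexity finite, but does not restore the bound.

\begin{thm}\label{negthm}
For every $m$ and every $0<\epsilon<1$, there is a closed Riemannian $3$-manifold with sectional curvatures in $(-1-\epsilon,-1+\epsilon)$ and $m\le\GC<\infty$.
\end{thm}

The idea behind the lower bounds comes from \cite[\S6]{DRM}; see also \cite[\S3]{RM} and \cite{MS1,FR}. There one passes from chambers to walls to vertices of the cut locus, and shows that one more set $E_i$ accumulates at each step. Each step lowers the dimension of the wall, so the process stops after at most $2n$ steps. We observe that the argument itself makes no use of dimension. It runs equally well on a countable set of pairs, and a smooth metric can produce any number of steps on such a set. That cut loci of smooth metrics can be wild goes back to Gluck and Singer \cite{GS}.

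For the upper bounds we group strata by dimension, as in \cite[\S2]{DRM}. In the analytic case this is a short application of tame geometry, in the spirit of Buchner's triangulation of the cut locus of a point \cite{B1}. The open dense set takes most of the work. It uses the methods of singularity theory, which Buchner \cite{B2} and Wall \cite{W} applied to the cut locus of a fixed point for a generic metric. We must let both endpoints vary, but we need much less than stability of the cut locus.

\section{Upper bound}\label{upper}

This section proves Theorem \ref{mainthm}(b) and the first half of Theorem \ref{DCthm}, assuming one result whose proof occupies Sections \ref{varsec} and \ref{pfsec}.

We fix an analytic structure on $M$ and an analytic embedding $M\subset\R^L$ \cite{Gr}. Restrictions of polynomial tensors are dense among the smooth symmetric 2-tensors on $M$, so analytic tensors and analytic metrics are dense. From now on $X=M\times M$. For $x\in M$ and $z=(p,q)\in X$, let
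\begin{equation}\label{Fdef}
F_g(x,z)=d_g(p,x)^2+d_g(x,q)^2.
\end{equation}
Let $\G_g(z)\subset M$ be the set on which $F_g(\cdot,z)$ attains its minimum, and let $\G_g=\{(x,z):x\in\G_g(z)\}$. The points of $\G_g(z)$ are the midpoints of the minimal geodesics from $p$ to $q$. A minimal geodesic is determined by its ends and its midpoint, so the compact space of minimal geodesics is homeomorphic to $\G_g$. Thus a rule on $E$ is the same as a continuous map $\mu:E\to M$ with $\mu(z)\in\G_g(z)$.

We use two standard facts throughout. First, $F_g(x,z)$ is continuous in $(g,x,z)$. Hence a neighborhood of $\G_g(z)$ contains $\G_{g'}(z')$ for all $(g',z')$ near $(g,z)$. Second, a proper subsegment of a minimal geodesic is the only minimal geodesic between its ends, and these ends are not conjugate. By the inverse function theorem and compactness, this persists when the ends and the metric are perturbed. Hence there is a neighborhood of $\G_g$ on which $F_{g'}$ is smooth for all $g'$ near $g$. On it, $F_{g'}$ depends continuously on $g'$ in the $C^\infty$ topology, and smoothly on the parameters of a smooth family.

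\begin{prop}\label{tame}
Let $g_s$ be a family of metrics, defined for $s$ near a closed cube $B\subset\R^D$, $D\ge0$. Suppose it is of a quasianalytic class $\cC$, jointly in $s$ and the point of $M$. Then there are a finite triangulation of $Y=X\times B$ and a function $\mu:Y\to M$ such that $\mu(z,s)\in\G_{g_s}(z)$ and $\mu$ is continuous on each open simplex. Moreover, the image in $B$ of the $(D-1)$-skeleton has empty interior.
\end{prop}

\begin{proof}
By \cite{RSW}, the restrictions to closed cubes of functions of class $\cC$ generate an o-minimal expansion of the real field. We use ``definable'' in this sense. The class $\cC$ contains the analytic functions and is closed under products, composition, and differentiation, and flows of vector fields of class $\cC$ are of class $\cC$ \cite[\S2.1]{KMR}. So the map
$$(p,v,s)\mapsto\big(\exp^{g_s}_p(\tfrac12v),\ \exp^{g_s}_p(v),\ g_s(v,v)\big)$$
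is of class $\cC$, and its restriction to $\{|v|\le R\}\times B$ is definable. Choose $R$ to bound the initial velocities of all minimal geodesics. Then $v$ gives a minimal geodesic exactly when $g_s(v,v)$ is least among the vectors at $p$ in this set with the same endpoint. Therefore $\{(x,z,s):x\in\G_{g_s}(z)\}$ is definable.

Definable choice gives a definable $\mu$. By cell decomposition, $\mu$ is continuous on each set of a finite definable partition of $Y$, and there is a definable triangulation compatible with this partition. Definable maps do not raise dimension, which gives the last statement. For these facts see \cite[Chapters 3, 4, 6, 8]{vdD}.
\end{proof}

Let $Y_j$ be the $j$-skeleton. Each open $j$-simplex is open in $Y_j-Y_{j-1}$, so $\mu$ is continuous on $Y_j-Y_{j-1}$. The case $D=0$ gives the following.

\begin{cor}\label{ancor}
If $g$ is analytic, or of a quasianalytic class, then $\GC(M,g)\le2n$. The sets in the partition can be taken to be ENRs.
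\end{cor}

We handle a smooth metric by comparing it with an analytic one, which is allowed to depend on the pair of points.

\begin{thm}\label{thm1}
Every nonempty open set $\cU\subset\cM$ contains an analytic family $g_s$, parametrized by a closed cube $B\subset\R^D$, with the following property. Let $s_*$ be an interior point of $B$, and let $V\subset B$ be a neighborhood of $s_*$. Then for every $g\in\cM$ sufficiently close to $g_{s_*}$, there are a continuous map $\sigma:X\to V$ and diffeomorphisms $\phi_z$ of $M$, depending continuously on $z\in X$, such that
$$\phi_z\big(\G_{g_{\sigma(z)}}(z)\big)=\G_g(z)\quad\text{for all }z\in X.$$
\end{thm}

\begin{cor}\label{gencor}
$\GC(M,g)\le2n$ for every $g$ in an open dense subset of $\cM$.
\end{cor}

\begin{proof}
Given $\cU$, take the family of Theorem \ref{thm1} and apply Proposition \ref{tame}. The image of $Y_{D-1}$ in $B$ is compact with empty interior, so we can choose $s_*$ and $V$ outside it. For $g$ close to $g_{s_*}$ and $0\le i\le2n$, let
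$$E_i=\{z\in X:(z,\sigma(z))\in Y_{D+i}-Y_{D+i-1}\}.$$
These sets are locally closed, hence locally compact. They partition $X$, because $\dim Y=2n+D$ and $X\times V$ misses $Y_{D-1}$. The map $z\mapsto\phi_z(\mu(z,\sigma(z)))$ is a rule on each $E_i$. Thus $\cU$ contains a nonempty open set on which $\GC\le2n$.
\end{proof}

\section{Examples when $M=S^2$ or $T^3$}\label{exsec}

Here we show in the simplest cases how the bound can fail. The general arguments are in Section \ref{lower}.

On the round sphere, let $\nu=(0,0,1)$, $p(t)=(\cos t,\sin t,0)$, and $e(t)=(-\sin t,\cos t,0)$. For $0<\theta<\pi$, the half circle
\begin{equation}\label{half}
\g_{t,\theta}(\tau)=\cos(\pi\tau)\,p(t)+\sin(\pi\tau)\big(\cos\theta\,e(t)+\sin\theta\,\nu\big)
\end{equation}
is a minimal geodesic from $p(t)$ to $-p(t)$. Multiply the metric by $1+\psi$, where $\psi\ge0$. A half circle on which $\psi$ vanishes keeps its length, and all the others get longer. Any closed set is the zero set of such a $\psi$, so we have great freedom in deciding which half circles survive.

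Fix three angles, labeled $0,1,2$. At $t=0$ keep all three half circles. At $t=3^{-a}$ discard the one whose label is $a$ mod 3. At $t=3^{-a}+3^{-b}$, with $a\not\equiv b$ mod 3, discard two. Figure \ref{fig1} compares the result with a vertex of an ordinary cut locus. In both pictures, any one of several available geodesics can be lost by an arbitrarily small move. This forces three rules. The picture on the left needs another dimension for each additional label, but the one on the right does not.

\medskip
\noindent\begin{minipage}{\textwidth}
\begin{fig}\label{fig1}
{\bf Surviving geodesics near a vertex and along a line}
\begin{center}
\begin{tikzpicture}[scale=.75]
\draw (0,0) -- (0,1.6);
\draw (0,0) -- (-1.4,-.8);
\draw (0,0) -- (1.4,-.8);
\fill (0,0) circle (2.5pt);
\node at (.6,.2) {$012$};
\node at (0,1.9) {$01$};
\node at (-1.8,-1) {$02$};
\node at (1.8,-1) {$12$};
\node at (-1.2,.9) {$0$};
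\node at (1.3,1) {$1$};
\node at (0,-1) {$2$};
\draw (4,0) -- (14,0);
\foreach \x in {4,4.3,4.6,5.3,7,10.5} \fill (\x,0) circle (2.5pt);
\foreach \x in {5.5,5.7,6,7.2,7.4,7.8,8.6,10.75,11.1,11.7,13.2} \fill (\x,0) circle (1.3pt);
\node at (4,.5) {$012$};
\node at (5.3,.5) {$12$};
\node at (7,.5) {$01$};
\node at (10.5,.5) {$02$};
\node at (7.8,-.5) {$0$};
\node at (8.6,-.5) {$1$};
\node at (11.1,-.5) {$0$};
\node at (11.7,-.5) {$2$};
\node at (13.2,-.5) {$0$};
\end{tikzpicture}
\end{center}
\end{fig}
\end{minipage}
\medskip

Next consider the flat torus $\R^3/\Z^3$, whose geodesic complexity is 3 \cite{RM}. For $0\le t\le\frac12$, there are eight minimal geodesics from $(\frac t2,0,0)$ to $(\frac t2+\frac12,\frac12,\frac12)$. They form eight continuous families, whose sets of midpoints are disjoint. If two of these geodesics, with parameters $t$ and $t'$, share infinitely many points, then $(\frac{t-t'}2,0,0)\in\R(\pm1,\pm1,\pm1)+\Z^3$. So $t=t'$ and the geodesics coincide. Proposition \ref{pattern} then gives metrics arbitrarily close to the flat one with $\GC\ge7$. In particular, the open set of Corollary \ref{gencor} need not contain all analytic metrics.

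\section{Variations of the function $F$}\label{varsec}

In this section we show that changes of the metric produce all changes of $F$ near the midpoints, and deduce that the minima of $F$ usually have finite multiplicity. Tensors will always be symmetric 2-tensors on $M$.

For a tensor $h$, let $\delta_hF$ be the derivative of $F_{g+\epsilon h}$ at $\epsilon=0$. Squared distance is the energy of a minimal geodesic, which is a critical point of the energy. So near $\G_g$ we have
\begin{equation}\label{firstvar}
\delta_hF(x,z)=\int_0^1h(\alpha',\alpha')\,d\tau+\int_0^1h(\omega',\omega')\,d\tau,
\end{equation}
where $\alpha$ and $\omega$ are the minimal geodesics from $p$ to $x$ and from $x$ to $q$.

\begin{prop}\label{germs}
Let $z=(p,q)$ with $p\ne q$. Let $x_1,\ldots,x_r$ be distinct points of $\G_g(z)$, and let $f_i$ be a smooth germ at $x_i$. Then there is a tensor $h$ such that $\delta_hF(\cdot,z)=f_i$ near $x_i$ for every $i$.
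\end{prop}

\begin{proof}
By linearity we may assume that $f_i=0$ for $i>1$. Let $\g_i$ be the minimal geodesic with midpoint $x_i$, and let $\ell=d_g(p,q)$. The $\g_i$ meet only at their ends. Use geodesic polar coordinates $(\rho,\theta)$ about $p$ near the interior of $\g_1$, with $x_1=(\ell/2,\theta_1)$. Along $\g_1$ we have $F=\rho^2+(\ell-\rho)^2$, so $\p_\rho F=0$ and $\p^2_\rho F=4$ at $x_1$. Hence $(\p_\rho F,\theta)$ is a coordinate system at $x_1$. Expanding $f_1/\rho$ in the first of these coordinates gives
$$f_1=\rho\,u(\theta)+\xi F\quad\text{near }x_1,$$
for a smooth function $u$ and a vector field $\xi$. We may assume that $u$ is supported very near $\theta_1$, and $\xi$ very near $x_1$.

Let $h_1$ be the Lie derivative of $g$ along $\xi$. The flow of $\xi$ fixes $p$ and $q$, so $\delta_{h_1}F=\xi F$. Let $h_2=\beta(\rho)u(\theta)g$, where $\beta$ has integral 1 and is supported very near $\ell/4$. For $x$ near $x_1$, the first integral in (\ref{firstvar}) is $\rho\,u(\theta)$, and $\omega$ misses the support of $h_2$. For $x$ near another $x_i$, both $\alpha$ and $\omega$ miss it. So $h=h_1+h_2$ works.
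\end{proof}

Let $\mathcal E$ be the ring of smooth germs at a point of $M$, and $\fm$ its maximal ideal. For $f\in\mathcal E$, let $J_f$ be the ideal generated by the first partial derivatives of $f$. Nakayama's lemma gives
\begin{equation}\label{Nak}
\dim\mathcal E/(J_f+\fm^k)<k\quad\Longrightarrow\quad\fm^k\subset J_f.
\end{equation}
Indeed, two consecutive terms of the chain $J_f+\fm^j$, $0\le j\le k$, must agree.

\begin{defin}\label{fintype}
For $x\in\G_g(z)$, let $Q(x,z)=\mathcal E/J_f$, where $f$ is the germ of $F_g(\cdot,z)$ at $x$. The metric $g$ has {\em finite type} if every $Q(x,z)$ is finite-dimensional.
\end{defin}

If $g$ has finite type, then the points of $\G_g(z)$ are isolated critical points, so $\G_g(z)$ is finite. If $z=(p,p)$, the only minimum is at $p$. It is nondegenerate, and $Q(p,z)=\R$.

\begin{prop}\label{dense}
Every nonempty open set $\cU\subset\cM$ contains an analytic metric of finite type.
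\end{prop}

\begin{proof}
We first recall an argument of Tougeron \cite{T}. Let $P_k$ be the space of polynomials of degree at most $k$ in $n$ variables. Let $\Sigma_k\subset P_k$ be the set of those $f$ with $\dim\mathcal E/(J_f+\fm^k)\ge k$ at the origin. This is a rank condition, so $\Sigma_k$ is algebraic. By (\ref{Nak}), a germ whose $k$-jet is not in $\Sigma_k$ has $\dim\mathcal E/J_f<k$. In particular, truncation $P_l\to P_k$ maps $\Sigma_l$ into $\Sigma_k$.

Take $l=k^n+1$. For any $f\in P_k$, the partial derivatives of $f+\sum x_i^{k+1}$ have leading terms $(k+1)x_i^k$. So they generate an ideal of codimension at most $k^n$ in the polynomial ring, and $f+\sum x_i^{k+1}\notin\Sigma_l$. Thus $\Sigma_l$ meets each fiber of $P_l\to P_k$ in a proper algebraic subset, and has greater codimension than $\Sigma_k$. We may therefore fix $k$ so that $\Sigma_k$ has codimension greater than $3n$.

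Now choose an analytic $g\in\cU$. At a point $(x,z)\in\G_g$ with $p\ne q$, Proposition \ref{germs} gives finitely many tensors $h$ such that the $k$-jets of the $\delta_hF(\cdot,z)$ at $x$ span $P_k$, in a chart. This condition is open, so the tensors may be taken analytic, and they also serve at nearby points. At a point with $p=q$, and at nearby points, the Hessian of $F$ in $x$ is nondegenerate.

Since $\G_g$ is compact, we obtain analytic tensors $h_1,\ldots,h_D$, an open ball $O$ about $0\in\R^D$, and finitely many open sets $W_j\subset M\times X$ with the following properties. For $s\in O$, the metric $g_s=g+\sum s_ih_i$ lies in $\cU$, and $\G_{g_s}\subset\bigcup W_j$. On each $W_j\times O$, either the Hessian is nondegenerate, or the map sending $(x,z,s)$ to the $k$-jet of $F_{g_s}(\cdot,z)$ at $x$ is a submersion.

In the second case, the preimage of $\Sigma_k$ is a finite union of submanifolds of dimension less than $(3n+D)-3n=D$. Its image in $O$ has measure zero. For $s$ outside these images, $g_s$ has finite type.
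\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{pfsec}

Let $g_b$ be a smooth family of metrics, with $b$ in an open subset of a Euclidean space. Write $y=(z,b)$ and $F(x,y)=F_{g_b}(x,z)$. Given tensors $h_1,\ldots,h_D$, let $e_0=1$ and $e_j=\delta_{h_j}F$, the variation being taken at $g_b$. We call $h_1,\ldots,h_D$ {\it versal} at $y$ if $\G_{g_b}(z)$ is a finite set $\{x_1,\ldots,x_r\}$ and the germs of $e_0(\cdot,y),\ldots,e_D(\cdot,y)$ span the vector space $\bigoplus_iQ(x_i,z)$ formed with the metric $g_b$.

\begin{lem}\label{versal}
Suppose that $h_1,\ldots,h_D$ are versal at $y_0$.
\begin{itemize}
\item[a.] Every smooth function $f(x,y)$ defined near the points $(x_i,y_0)$ can be written near these points as
$$f=\sum_{j=0}^Da_j(y)\,e_j+\xi F,$$
where the $a_j$ are smooth and $\xi$ is a vector field on $M$ depending smoothly on $y$.
\item[b.] The same tensors are versal at every $y$ near $y_0$.
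\end{itemize}
\end{lem}

\begin{proof}
(a) Let $\widetilde Q_i$ be the ring of smooth germs at $(x_i,y_0)$, modulo the partial derivatives of $F$ in $x$. Let $\mathcal R$ be the ring of smooth germs at $y_0$, with maximal ideal $\mathfrak n$. Then $\widetilde Q_i/\mathfrak n\widetilde Q_i=Q(x_i,z_0)$. The Malgrange preparation theorem \cite[Ch.~IV, \S3]{GG} says that a finitely generated module over the germs in $(x,y)$ is finitely generated over $\mathcal R$ if it is finite-dimensional modulo $\mathfrak n$. So $\bigoplus\widetilde Q_i$ is a finitely generated $\mathcal R$-module. By Nakayama's lemma, the $e_j$ generate it.

(b) Let $U$ be a union of disjoint coordinate balls $U_i$ about the $x_i$. Let $u$ range over the characteristic functions of the $U_i$ and the coordinates on the $U_i$, extended by zero to $U$. Apply (a) to the finitely many products $ue_j$. After shrinking the balls, the resulting identities hold on $U$ for all $y=(z,b)$ near $y_0$, and $\G_{g_b}(z)\subset U$ for these $y$.

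Fix such a $y$. The functions $\sum a_je_j(\cdot,y)+\xi F(\cdot,y)$, with $a_j\in\R$ and $\xi$ a vector field on $U$, form a vector space. It contains 1 and is closed under multiplication by each $u$. So it contains every function which is polynomial on each $U_i$. Such functions have arbitrary jets at any finite set of points. Hence, for every finite $S\subset\G_{g_b}(z)$ and every $k\ge1$, the $e_j$ span
$$\bigoplus_{x\in S}\mathcal E_x/(J_{F(\cdot,y)}+\fm_x^k).$$
Each summand is nonzero, so $\G_{g_b}(z)$ has at most $D+1$ points. For $k=D+2$, each summand equals $Q(x,z)$ by (\ref{Nak}).
\end{proof}

We now construct the family. By Proposition \ref{dense}, $\cU$ contains an analytic metric $g_0$ of finite type. For each $z$, some finite set of tensors is versal at $z$ for $g_0$. This follows from Proposition \ref{germs} if $p\ne q$, and is trivial if $p=q$. The condition involves only finite jets, so the tensors may be taken analytic. By Lemma \ref{versal}(b) and the compactness of $X$, a single finite set $h_1,\ldots,h_D$ of analytic tensors is versal at every $z$. Let
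$$g_s=g_0+\sum_{j=1}^Ds_jh_j.$$
Applying Lemma \ref{versal}(b) to this family, we find a closed cube $B$ about 0 such that $g_s\in\cU$ for $s\in B$, and the $h_j$ are versal at every point of $X\times B$.

Fix $s_*$ and $V$, and write $g_*=g_{s_*}$. Suppose that the conclusion of the theorem fails for each term of a sequence $g^{(j)}\to g_*$. We place a subsequence on a smooth curve, as in \cite[2.8]{KM}. Choose smooth functions $\beta_j$ with disjoint compact supports in $(0,1)$ and $\beta_j(2^{-j})=1$. Pass to a subsequence for which $\|\beta_j\|_{C^j}\|g^{(j)}-g_*\|_{C^j}\le2^{-j}$, and let
$$g_{s,t}=g_s+\sum_j\beta_j(t)\,(g^{(j)}-g_*).$$
This is a smooth family of metrics for $(s,t)$ near $(s_*,0)$. We have $g_{s,0}=g_s$, and $g_{s_*,t}=g^{(j)}$ when $t=2^{-j}$. We will reach a contradiction by proving the conclusion for $g=g_{s_*,t}$, for all small $t$. We use the homotopy method of Thom and Mather.

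For this family $e_j=\p F/\p s_j$ when $j\ge1$. Apply Lemma \ref{versal}(a) to $f=\p F/\p t$ at each point $(z,s_*,0)$. By compactness, we obtain a finite open cover $\{X_\lambda\}$ of $X$, open sets $U_\lambda\subset M$ containing $\G_{g_*}(z)$ for all $z\in X_\lambda$, and a neighborhood $O$ of $(s_*,0)$ such that
\begin{equation}\label{homot}
\frac{\p F}{\p t}=a_0(z,s,t)+\sum_{j=1}^Da_j(z,s,t)\frac{\p F}{\p s_j}+\xi F
\end{equation}
has a smooth solution $(a_j,\xi)$ on each $U_\lambda\times X_\lambda\times O$. We may take each $\xi$ to be defined on all of $M$. Combine these solutions by a subordinate partition of unity $\{\chi_\lambda\}$ on $X$. Then (\ref{homot}) holds on $W\times O$, where
$$W=\{(x,z):x\in U_\lambda\text{ whenever }z\in\operatorname{supp}\chi_\lambda\}.$$
This is an open neighborhood of $\G_{g_*}$.

Consider the vector field $\Theta=\p_t-\sum_{j\ge1}a_j\p_{s_j}-\xi$ on $M\times X\times O$. Along its trajectories $z$ is constant, and the motion of $(s,t)$ does not depend on $x$. On $W\times O$ we have $\Theta F=a_0$, which also does not depend on $x$.

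Fix a small $t$. For each $z$, follow the motion of the parameters backward from $(s_*,t)$ until it reaches a point $(\sigma(z),0)$. Let $\phi_z$ be the diffeomorphism of $M$ given by the flow from $(\sigma(z),0)$ to $(s_*,t)$, and let $c(z)$ be the integral of $a_0$ along this path. These depend smoothly on $z$. As $t\to0$ we have $\sigma\to s_*$ uniformly, so we may assume that $\sigma(X)\subset V$.

Let $W'\subset W$ be a compact neighborhood of $\G_{g_*}$. If $t$ is small, then every one of these trajectories which begins or ends in $W'$ stays in $W$. With $g=g_{s_*,t}$, it follows that
\begin{equation}\label{conj}
F_g(\phi_z(x),z)=F_{g_{\sigma(z)}}(x,z)+c(z)
\end{equation}
whenever $(x,z)$ or $(\phi_z(x),z)$ lies in $W'$. For small $t$, the set $W'$ also contains $\G_g$ and every $\G_{g_{\sigma(z)}}$. So (\ref{conj}) holds at the minimum points of both sides. The two sides therefore have the same minimum value and the same minimum points. Thus $\phi_z$ carries $\G_{g_{\sigma(z)}}(z)$ onto $\G_g(z)$, and Theorem \ref{thm1} is proved. \qed

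\section{Lower bounds}\label{lower}

We begin with the counting argument of \cite[\S6]{DRM}, stated without reference to walls or their dimensions.

\begin{lem}\label{count}
Let $C_0,\ldots,C_m$ be disjoint closed subsets of $M$, and let $T\subset X$ be such that $\G_g(z)\subset\bigcup C_i$ for all $z\in T$. Let $I(z)=\{i:\G_g(z)\cap C_i\ne\emptyset\}$. Suppose that whenever $z\in T$, $|I(z)|\ge2$, and $i\in I(z)$, the point $z$ is a limit of points $z'\in T$ with $I(z')=I(z)-\{i\}$.

If $T$ is covered by finitely many sets $E_j\subset T$ admitting rules, then each $z\in T$ lies in the closures of at least $|I(z)|$ of them. In particular, $\GC(M,g)\ge|I(z)|-1$.
\end{lem}

\begin{proof}
We use induction on $|I(z)|$, the case $|I(z)|=1$ being trivial. Say that $z\in E_0$, and that the rule $\mu$ on $E_0$ has $\mu(z)\in C_i$. Choose an open neighborhood $O$ of $z$ in $T$ such that $\mu(O\cap E_0)\subset C_i$, and such that $O$ meets only those $E_j$ whose closures contain $z$. Choose $z'\in O$ with $I(z')=I(z)-\{i\}$.

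The set of $w\in T$ with $i\in I(w)$ is closed in $T$. It contains $O\cap E_0$ and does not contain $z'$. So $z'$ is not in the closure of $E_0$. By induction, $z'$ is in the closures of at least $|I(z)|-1$ other sets $E_j$. All of these meet $O$, and so their closures contain $z$.
\end{proof}

Next we make precise the discarding of geodesics used in Section \ref{exsec}. Let $g_0$ be a metric and $Z$ a compact set. We say that a metric $g$ {\it selects} $Z$ from $g_0$ if $g=g_0$ at the points of $Z$ and the following holds. Whenever two points are joined by a $g_0$-minimal geodesic lying in $Z$, the $g$-minimal geodesics between them are exactly the $g_0$-minimal geodesics between them which lie in $Z$.

\begin{lem}\label{select}
\begin{itemize}
\item[a.] For any metric $g_0$ on $M$ and compact $Z\subset M$, there are metrics arbitrarily close to $g_0$ which select $Z$ from $g_0$.
\item[b.] Let $g_0$ be a metric on $S^n$, and let $Z$ be a compact set missing a point $\infty$. Identify $S^n-\{\infty\}$ analytically with an open coordinate ball $U\subset M$. Then some metric $g$ on $M$ selects $Z$ from $g_0$.
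\item[c.] In (b), if $g_0$ is analytic, then $g$ can be taken in any given Denjoy--Carleman class which is not quasianalytic.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $\psi\ge0$ be smooth with zero set $Z$, and let $g=(1+\epsilon\psi)g_0$ with $\epsilon>0$. The $g$-length of a regular curve is at least its $g_0$-length, with equality exactly when the curve lies in $Z$. So two points as in the definition are at the same distance in both metrics. A curve realizes this distance for $g$ exactly when it does so for $g_0$ and lies in $Z$.

(b) Choose closed balls $K\subset K'\subset K''$ in $U$, each in the interior of the next, with $Z$ in the interior of $K$. Choose smooth functions $\psi,\psi_1,\psi_2\ge0$ on $M$ which are positive exactly on $M-Z$, $\operatorname{int}K''$, and $M-K'$, respectively. For an analytic metric $\bar g$ on $M$ and a constant $\lambda>0$, let
$$g=\frac{\psi_1}{\psi_1+\psi_2}\,g_0+\lambda\psi\,\bar g.$$
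This is a metric on $M$. If $\lambda$ is large, every path from $K$ to $\p K'$ has $g$-length greater than the diameter of $(S^n,g_0)$. So the $g$-minimal geodesics between two points as in the definition stay in $K'$. There $g=g_0+\lambda\psi\bar g$, and the argument of (a) applies.

(c) It suffices to show that every open subset of $M$ is the set of positivity of a nonnegative function in the class. By \cite[Theorem 1.3.5]{H}, if $a_0\ge a_1\ge\cdots>0$ has finite sum $a$, then there is a nonzero smooth $u\ge0$ supported in $[0,a]$ with $|u^{(k)}|\le2^k/(a_0\cdots a_k)$. Take $a_j=N_{j-1}/(jN_j)$ for $j\ge j_0$, and $a_j=a_{j_0}$ for $j<j_0$. Then $|u^{(k)}|\le C2^kk!\,N_k$, and $a\to0$ as $j_0\to\infty$.

Products of translates of these functions give bumps of arbitrarily small support, positive at any chosen point of a chart, with $|\p^\alpha u|\le C_u2^{|\alpha|}|\alpha|!\,N_{|\alpha|}$. An open set with compact closure in the chart is the union of the sets of positivity of countably many bumps $u_j$. The function $\sum2^{-j}u_j/C_{u_j}$ is in the class and is positive exactly on that set. Finitely many charts suffice.
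\end{proof}

The remaining assertions of Section 1 are proved in three parts.

\parthead{First part: $\GC\ge2n$ on an open set}

We construct a pair of points joined by $2n+1$ minimal geodesics in general position.

The connected analytic manifold $S^{n-1}\times S^{n-1}$ lies in no affine hyperplane of $\R^{2n}$. So the affinely independent $(2n+1)$-tuples of its points are dense among all such tuples. Start with points $(\theta,\theta)$ for $2n+1$ distinct values of $\theta$, and perturb them to affinely independent points $(\theta_i,\theta_i')$, $0\le i\le2n$. An isotopy of $S^{n-1}$ supported in disjoint small balls moves each $\theta_i$ to $\theta_i'$. Write it as $f_r$, $0\le r\le\pi$, with $f_r$ the identity for $r$ near 0 and independent of $r$ near $\pi$.

Use polar coordinates $(r,\theta)$ on $S^n$. Let $g_0$ be the image of the metric $dr^2+\sin^2r\,f_r^*g_{S^{n-1}}$ under the map $(r,\theta)\mapsto(r,f_r(\theta))$. It is round near both poles, so it is a smooth metric on $S^n$. The function $r$ has unit gradient. Hence the minimal geodesics from pole to pole are its gradient lines $\tau\mapsto(\pi\tau,f_{\pi\tau}(\theta))$. Let $\g_i$ be the one with $\theta=\theta_i$, and let $Z=\bigcup\g_i$.

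Lemma \ref{select}(b) gives a metric $g$ on $M$ for which the pair of poles $z_0$ is joined by exactly the geodesics $\g_i$. Let $x_i$ be their midpoints. By the first variation formula, the gradient of $F_g(x_i,\cdot)$ at $z_0$ is
$$w_i=(-\g_i'(0),\g_i'(1))=-\pi(\theta_i,\theta_i').$$
These vectors are affinely independent. Use coordinates on $X$ centered at $z_0$, and regard the $w_i$ as linear functions. Then the linear map $\Lambda_0=(w_i-w_0)_{1\le i\le2n}$ is invertible.

Fix $\epsilon>0$. Choose disjoint closed balls $C_i$ about the $x_i$, and an open ball $T$ of radius $\eta$ about $z_0$, such that $\|\p_zF_g-w_i\|<\epsilon$ on $C_i\times\overline T$ and $\G_g(z)\subset\bigcup\operatorname{int}C_i$ for $z\in\overline T$. Both conditions continue to hold for every metric $g'$ near $g$. For such a metric, let
$$d_i(z)=\min_{x\in C_i}F_{g'}(x,z),\qquad\Lambda=(d_i-d_0)_{1\le i\le2n}.$$
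Each $d_i-w_i$ is a minimum of $\epsilon$-Lipschitz functions on $T$, so it is $\epsilon$-Lipschitz. If $\epsilon$ was chosen small enough, then $\Lambda-\Lambda_0$ has Lipschitz constant at most $\kappa=1/(2\|\Lambda_0^{-1}\|)$. By the contraction principle, $\Lambda$ maps $T$ homeomorphically onto an open set containing the open ball of radius $\kappa\eta$ about $\Lambda(z_0)$. Since $\Lambda(z_0)=0$ when $g'=g$, this set contains 0 for all $g'$ near $g$.

The set $I(z)$ consists of the indices $i$ for which $d_i(z)$ is least. Since $\Lambda$ is a homeomorphism onto an open set, an arbitrarily small move of $z$ raises any chosen $d_i$ relative to the others, without changing the differences among the others. So Lemma \ref{count} applies. At the point $\Lambda^{-1}(0)$ we have $|I|=2n+1$, and hence $\GC(M,g')\ge2n$. Together with Corollary \ref{gencor}, this proves Theorem \ref{mainthm}(c).

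\parthead{Second part: $\GC=\infty$}

For $m\ge1$, let $\cA_m$ be the collection of sets $A$ of at most $m$ positive integers, no two of which are congruent mod $m+1$. Let $I_m(A)\subset\{0,\ldots,m\}$ be the nonempty set of residues which do not occur in $A$, and let
$$t_A=\sum_{a\in A}3^{-a}\in[0,\tfrac12],\qquad T_{m,i}=\{t_A:A\in\cA_m,\ i\in I_m(A)\}.$$
The map $A\mapsto t_A$ extends to an embedding of the Cantor set of all sets of positive integers. The conditions defining $T_{m,i}$ are closed in this Cantor set, so $T_{m,i}$ is compact. It is also countable.

Suppose that $|I_m(A)|\ge2$ and $i\in I_m(A)$. Then for $a\equiv i$ mod $m+1$ we have $A\cup\{a\}\in\cA_m$, and
\begin{equation}\label{drop}
I_m(A\cup\{a\})=I_m(A)-\{i\},\qquad t_{A\cup\{a\}}\to t_A\ \text{ as }a\to\infty.
\end{equation}

Let $g_0$ be the round metric on $S^n\supset S^2$, and recall the half circles (\ref{half}). Let $\theta_i=\frac\pi2-2^{-i}$ for $i\ge0$, and $\theta_\infty=\frac\pi2$. Define
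\begin{align*}
P={}&\{(2^{-m}(1+t),\theta_i):m\ge1,\ 0\le i\le m,\ t\in T_{m,i}\}\\
&\cup\{(0,\theta_i):0\le i\le\infty\}.
\end{align*}
This set is countable and compact, and its first coordinates lie in $[0,\frac34]$. Different values of $m$ use disjoint intervals of first coordinates. Let $Z$ be the union of the half circles $\g_{t,\theta}$ with $(t,\theta)\in P$. It is compact and misses $-\nu$.

Suppose that a half great circle $\g$ from $p(t)$ to $-p(t)$ lies in $Z$, where $0\le t\le\frac34$. Since $P$ is countable, $\g$ shares infinitely many points with some $\g_{t',\theta}$, $(t',\theta)\in P$. The two then lie on the same great circle. This circle meets the equator of $S^2$ only at $\pm p(t')$, so $t=t'$, and $\g=\g_{t,\theta}$.

Let $g$ be any metric which selects $Z$ from $g_0$, and fix $m$. For $A\in\cA_m$, let $z_A=(p(t),-p(t))$ with $t=2^{-m}(1+t_A)$. By the preceding paragraph, the $g$-minimal geodesics with ends $z_A$ are exactly the $\g_{t,\theta_i}$ with $i\in I_m(A)$. The midpoint of $\g_{t,\theta_i}$ lies in the closed set
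$$C_i=\{x\in Z:\langle x,\nu\rangle=\sin\theta_i\},$$
and these sets are disjoint. So $I(z_A)=I_m(A)$, and by (\ref{drop}), Lemma \ref{count} applies to $T=\{z_A:A\in\cA_m\}$. Taking $A=\emptyset$ gives $\GC\ge m$.

Since $m$ is arbitrary, $g$ has infinite geodesic complexity. By Lemma \ref{select}, such metrics exist on $S^n$ arbitrarily close to $g_0$, and they exist on $M$, in any class which is not quasianalytic. This proves Theorem \ref{mainthm}(a) and completes the proof of Theorem \ref{DCthm}.

\parthead{Third part: negative curvature}

For a single value of $m$, the same construction works in greater generality.

\begin{prop}\label{pattern}
Let $g_0$ be a metric on $M$, and let $z:[0,\frac12]\to X$ be a path. For $0\le i\le m$, let $\g_{i,t}$ be a continuous family of nonconstant minimal geodesics with ends $z(t)$. Suppose that the sets $C_i$ of their midpoints are disjoint. Suppose also that a minimal geodesic $\g$ with ends $z(t)$ can share infinitely many points with $\g_{i,t'}$ only if $t=t'$ and $\g=\g_{i,t}$. Then there are metrics arbitrarily close to $g_0$ with $\GC\ge m$.
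\end{prop}

\begin{proof}
Let $Z$ be the union of the $\g_{i,t}$ with $t\in T_{m,i}$. This is a compact set and a countable union of geodesics. So the $g_0$-minimal geodesics in $Z$ with ends $z(t_A)$ are exactly the $\g_{i,t_A}$ with $i\in I_m(A)$. Apply Lemma \ref{select}(a), then (\ref{drop}) and Lemma \ref{count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negthm}]
A metric of negative curvature has no conjugate points. So over a small compact neighborhood of any point of $X$, the minimal geodesics belong to finitely many continuous families of geodesics, each of which is minimal over a closed subset. Hence $X$ is covered by finitely many closed sets with rules. Taking successive differences shows that $\GC<\infty$.

We may assume that $m+1$ is a large prime. Let $M$ be the $(m+1)$-fold cyclic cover of $S^3$ branched along the Whitehead link, with both meridians sent to a generator. By Thurston's hyperbolic Dehn surgery theorem for orbifolds \cite[\S5.8]{Th}, $M$ has a hyperbolic metric $g_0$ for which the generating deck transformation $\zeta$ is an isometry. The fixed set of every nontrivial power of $\zeta$ consists of the same two disjoint circles.

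Choose $p$ on the first circle. The powers of $\zeta$ permute the minimal geodesics from $p$ to any point $q$ of the second circle. They do so freely, since a fixed geodesic would join the circles inside the fixed set. By the first paragraph, a small interval of the second circle is covered by finitely many closed sets carrying continuous families of minimal geodesics from $p$. One of these sets contains an arc $q(t)$, $0\le t\le\frac12$. Call its family $\g_t$, and let $\g_{i,t}=\zeta^i\g_t$. After shortening the arc, the $m+1$ sets of midpoints are disjoint.

Suppose that a minimal geodesic from $p$ to $q(t)$ shares infinitely many points with $\g_{i,t'}$. Then they share an interior point, so one is an initial segment of the other. A proper initial segment of a minimal geodesic is the only minimal geodesic between its ends, whereas $p$ is joined to each point of the arc by at least $m+1$. So the two geodesics are equal, and $t=t'$.

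Proposition \ref{pattern} now gives metrics with $\GC\ge m$ which are as close to $g_0$ as we wish. Their curvatures can therefore be made to lie in $(-1-\epsilon,-1+\epsilon)$.
\end{proof}

\end{document}
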